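\documentclass{amsart}

\usepackage{amssymb,latexsym}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{intromain}{Theorem 3.3}
\newtheorem*{introclass}{Corollary 3.5}
\newtheorem*{introram}{Theorem 3.6}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rad}{Rad}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\ep}{\varepsilon}
\newcommand{\hh}{\mathbf h}
\newcommand{\vv}{\mathbf v}
\numberwithin{equation}{section}

\begin{document}
\title[Stable Deformation Classes of Surfaces Isogenous to a Product]{Stable Deformation Classes of Surfaces\\ Isogenous to a Product}
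\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ with trivial Bogomolov multiplier act freely on two curves $C$ and $D$, with quotients of large genus. We prove that the connected component of the moduli space of stable surfaces containing $(C\times D)/G$ depends only on the two genera, the order of $G$, and the quotient of $G$ by its solvable radical. For solvable groups this is a complete classification. We also show, allowing arbitrary ramification, that the closure of the moduli space of $(C\times D)/G$ is never a union of connected components if $G\neq 1$ and the quotient genera are large.
\end{abstract}

\subjclass[2020]{14J10; 14J29; 14H30}

\maketitle

\section*{Introduction}
The moduli space $M^{st}$ of stable surfaces \cite{KSB88,Kol23} compactifies the moduli space of surfaces of general type. Connected components may merge in the compactification, and one would like to know which ones do. We write $X\sim X'$ if two stable surfaces lie in the same connected component of $M^{st}$.

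A natural test case is given by the surfaces isogenous to a product, that is, the free quotients $S=(C\times D)/G$ of products of curves of genus at least two. By Catanese \cite{Cat00,Cat03}, the moduli space $M_S^{top}$ of surfaces with the topological type of $S$ has at most two connected components. Earlier work suggests that this rigidity extends to the boundary. Products of stable curves fill out connected components of $M^{st}$ (\cite{vO05}, and \cite{BHPS13} in all dimensions), and there are related results for fibred surfaces \cite{Rol10,Pat16}. Van Opstall \cite{vO06} proved that the stable limits of $S$ are quotients of products of stable curves, and raised the question whether different components can be joined through them. Liu \cite{Liu12} classified the singularities of these limits. He showed that a limit has only the obvious deformations unless it has a degenerate cusp of type $(U_{2c})$ or a singularity of type $(M)$, and deduced that $\overline{M_S^{top}}$ is a union of connected components of $M^{st}$ when one factor is a triangle curve. The two exceptional types were left open \cite[Remark 3.4]{Liu12}.

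We show that rigidity breaks down at the points of type $(U_{2c})$, and for a large class of surfaces we determine what is left of it. Say that $S=(C\times D)/G$ is of \emph{type $(g,h)$} if $G$ acts diagonally, freely on each factor, and $C/G$ and $D/G$ have genera $g$ and $h$. By Goursat's lemma, the surfaces of this kind are exactly the connected finite \'etale covers of products of two curves of genus at least two. A free action on a curve has a class in $H_2(G,\ZZ)$. We call $S$ \emph{toral} if both its classes are sums of classes coming from abelian subgroups. This is automatic if the Bogomolov multiplier of $G$ vanishes. Let $\Rad(G)$ be the largest solvable normal subgroup of $G$.

\begin{intromain}
For every $d$ there is a number $N(d)$ with the following property. Let $S=(C\times D)/G$ and $S'=(C'\times D')/G'$ be toral of the same type $(g,h)$, with $|G|=|G'|=d$ and $g,h\geq N(d)$. If $G/\Rad(G)\cong G'/\Rad(G')$, then $S\sim S'$.
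\end{intromain}

For solvable groups the converse holds too, so that three integers classify the components.

\begin{introclass}
Let $S$ and $S'$ be toral, of types $(g,h)$ and $(g',h')$, with solvable groups $G$ and $G'$. Assume $g,h\geq N(|G|)$. Then
\[
S\sim S'\iff \{g,h\}=\{g',h'\}\ \text{ and }\ |G|=|G'|.
\]
A surface of type $(g,h)$ is automatically toral with solvable group if $|G|$ is divisible neither by $4$ nor by the fifth power of a prime.
\end{introclass}

The components that merge are numerous. A single Gorenstein stable surface can have $\chi^{c(\log\chi)^2}$ smoothings isogenous to a product with pairwise non-isomorphic fundamental groups, where $\chi=\chi(\OO)$ and $c>0$ is a constant (Prop.~\ref{many}). For arbitrary groups and arbitrary ramification we obtain the opposite of Liu's result for triangle curves.

\begin{introram}
Let $S=(C\times D)/G$ be isogenous to a product, of unmixed type, with $G\neq 1$ acting faithfully on both factors. If $C/G$ and $D/G$ have genus at least $|G|+3$, then $\overline{M_S^{top}}$ contains a limit of non-smoothable stable surfaces. In particular it is not a union of connected components of $M^{st}$.
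\end{introram}

The proofs pass through bundles of nodal curves over smooth curves, which in general cannot be smoothed. Section~2 gives two ways to move between such bundles. First, a stable limit forgets part of the monodromy of the bundle, and this lets us enlarge the structure group. The limits are the fibred surfaces of Abramovich and Vistoli \cite{AV00}, and the automorphisms involved are close relatives of the ghost automorphisms of \cite{ACV03}. Second, we deform the toric components which meet at points of type $(U_{2c})$, in a way that does not lift to the product of curves. In Section~3 the two moves are combined to replace $G$ by $A\times G/A$ for any elementary abelian normal subgroup $A$.

We do not know whether $G/\Rad(G)$ is an invariant of the component, whether the toral hypothesis is needed, or whether these components contain smooth surfaces that are not isogenous to a product. The bound $N(d)$ is not made explicit, and surfaces of mixed type are not treated.

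\section{Preliminaries}
\subsection{Notation}
The ground field is $\CC$. We write $\ZZ_n=\ZZ/n\ZZ$, $\zeta_n=e^{2\pi i/n}$ and $H_2(G)=H_2(G,\ZZ)$. Results of \cite{Liu12} are quoted with the numbering of the arXiv version.

Commuting elements $x,y\in G$ define a map $\ZZ^2\to G$ and hence a class $x\wedge y\in H_2(G)$. Sums of such classes are called \emph{toral}. The quotient of $H_2(G)$ by the toral classes is dual to the Bogomolov multiplier. It vanishes if no fifth power of a prime divides $|G|$ \cite{Bog88}.

\subsection{Group actions on curves}
A \emph{$G$-curve} is a smooth connected projective curve $C$ with a faithful action of the finite group $G$. Its \emph{base genus} is the genus of $C/G$. If the action is free, the \emph{class} of $C$ is the image of the fundamental class under $H_2(C/G)\to H_2(G)$.

\begin{theorem}[{\cite{Liv85}, \cite[Section 6]{DT06}}]\label{stable}
If $g$ is large in terms of $G$, every element of $H_2(G)$ is the class of a free $G$-curve of base genus $g$. Two such curves with the same class are topologically equivalent, and so lie in a connected family of $G$-curves.
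\end{theorem}

This is often stated modulo $\Aut(G)$, but the proof does not use that quotient. It combines Livingston's theorem, that actions with the same class become equivalent after adding handles with trivial monodromy, with the following fact, which also holds for ramified actions (\cite[Prop. 6.16]{DT06}, \cite[Section 3]{CLP16}):
\begin{itemize}
\item[$(*)$] topologically, a $G$-curve of base genus greater than $|G|$ is obtained from another $G$-curve by adding a handle with trivial monodromy to the quotient.
\end{itemize}

An action on a stable curve is \emph{balanced} if the stabilizer of each node preserves the two branches and acts on them by inverse characters. A balanced action has an equivariant smoothing. If it is free away from the nodes, it is free on the general fibre \cite[Lemma 2.7, Theorem 2.8]{Liu12}.

\subsection{Families of stable pairs}
A \emph{stable pair} $(Y,B)$ is a projective semi log canonical (slc) surface pair with $B$ reduced and $K_Y+B$ ample. A \emph{stable family} over a smooth curve $U$ is a flat projective family $(\mathcal Y,\mathcal B)\to U$ such that $(\mathcal Y,\mathcal B+\mathcal Y_t)$ is slc for all $t$ and $K_{\mathcal Y}+\mathcal B$ is relatively ample. Stable pairs of fixed volume have a proper moduli stack with projective coarse space. In a family over a reduced base, the boundaries form a flat family of reduced curves. For all this see \cite{Kol23}.

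\begin{lemma}\label{glue}
Let $(\mathcal Y,\mathcal B)\to U$ be a stable family, possibly disconnected. Suppose that some components of the normalization of $\mathcal B$ are identified in pairs, by isomorphisms over $U$ which preserve the different. Then the glued family exists and is stable, and its fibres are obtained by gluing the fibres.
\end{lemma}
\begin{proof}
The total space exists by Koll\'ar's gluing theorem \cite[Theorem 5.13]{Kol13}, applied to the normalization of $\mathcal Y$. Stability can be checked on the normalization. The fibres are then slc, so they are determined by their normalizations and the identifications of their double curves.
\end{proof}

\begin{lemma}\label{model}
Let $(\mathcal Y,\mathcal B)\to U$ be a projective family of surface pairs with $(\mathcal Y,\mathcal B+\mathcal Y_t)$ log canonical for all $t$. Suppose that $K_{\mathcal Y}+\mathcal B$ is nef and big on every component of every fibre. Then the relative log canonical model is a stable family. Its fibre over $t$ is the union of the log canonical models of the components of $\mathcal Y_t$, glued along the images of the double curves.
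\end{lemma}
\begin{proof}
By log abundance for threefolds \cite{KMM94}, there is a crepant morphism to the model, which is therefore a stable family. This morphism is birational and crepant on each component of each fibre, and we conclude as before.
\end{proof}

\subsection{Flowers}
For $1\neq x\in G$, let $\Lambda_x=\Lambda^-\cup\Lambda^+$ consist of two copies of $\PP^1$ glued at $0$ and at $\infty$. Let $x$ act on $\Lambda^-$ by $\zeta_{|x|}$ and on $\Lambda^+$ by $\zeta_{|x|}^{-1}$. The \emph{link} of $x$ is the induced curve $G\times_{\langle x\rangle}\Lambda_x$, with points $[\gamma x,\lambda]=[\gamma,x\lambda]$. Its nodes are called \emph{middle nodes}. The points $[\gamma,1]$ with $1\in\Lambda^-$ form its \emph{entrance}, and those with $1\in\Lambda^+$ its \emph{exit}. Both are copies of $G$.

Let $\Sigma$ be a smooth connected curve and $P,Q\in\Sigma$. To attach the \emph{petal} $(x_1,\dots,x_r;s)$ to $G\times\Sigma$, take the links of $x_1,\dots,x_r$ and identify, for all $\gamma\in G$,
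\begin{itemize}
\item $(\gamma,P)$ with the entrance point $\gamma$ of the first link;
\item the exit point $\gamma$ of each link with the entrance point $\gamma$ of the next;
\item the exit point $\gamma$ of the last link with $(\gamma s,Q)$.
\end{itemize}

\begin{definition}
A $G$-flower with centre $\Sigma$ is obtained from $G\times\Sigma$ by attaching at least two petals, at distinct points, whose entries together generate $G$.
\end{definition}

\begin{lemma}\label{flower}
A $G$-flower is a stable curve which smooths to a free $G$-curve of class $0$. The base genus is $g(\Sigma)$ plus the number of petals plus the number of links.
\end{lemma}
\begin{proof}
The curve is connected and stable. The action is balanced, and free away from the middle nodes. Cut the quotient of a smoothing along the vanishing cycles of the other nodes. These cycles have trivial monodromy, so the class is the sum of the classes of the pieces, capped off with discs. Each piece has cyclic monodromy, and $H_2$ of a cyclic group is zero.
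\end{proof}

\subsection{Bundles of stable curves}
Let $F$ be a stable curve and $\Gamma\subset\Aut(F)$. We do \emph{not} assume that the action is balanced, or faithful on each component.

\begin{lemma}\label{bundle}
Let $\mathcal C$ be a one-parameter family of stable curves with $\Gamma$-action whose general fibre is a $\Gamma$-curve. Suppose that each $\gamma\ne1$ with a fixed point on the general fibre has finitely many fixed points on $F$. Then $(\mathcal C\times F)/\Gamma$ is a stable family with fibres $(\mathcal C_t\times F)/\Gamma$.
\end{lemma}
\begin{proof}
An element acting freely on the general fibre can fix only nodes of the special fibres \cite[Lemma 2.5]{Liu12}. So $\Gamma$ acts freely in codimension one on the stable family $\mathcal C\times F$, and the quotient is stable. Taking invariants commutes with restriction to a fibre.
\end{proof}

From now on $g$ and $h$ are fixed, and large enough for the finitely many groups that occur in a given argument. These groups never depend on $g$ or $h$. For $\ep\in H_2(\Gamma)$ let
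\[
[F,\Gamma,\ep]
\]
be the connected component of $M^{st}$ containing $(C\times F)/\Gamma$, where $C$ is a free $\Gamma$-curve of base genus $g$ and class $\ep$. It is well defined by Theorem~\ref{stable}, and it does not change when $F$ is deformed $\Gamma$-equivariantly. If $D$ is a free $G$-curve of base genus $h$ and class $\ep'$, we write
\[
[G;\ep,\ep']=[D,G,\ep].
\]

\section{Two moves between bundles of stable curves}

\subsection{Enlarging the structure group}

\begin{definition}
Let $\sigma\in\Aut(F)$. Suppose $F=F'\cup F''$, where $F'$ and $F''$ are $\sigma$-invariant subcurves which meet only at nodes fixed by $\sigma$. The automorphism equal to $\sigma$ on $F'$ and to the identity on $F''$ is called a part of $\sigma$.
\end{definition}

A part of $\sigma$ commutes with $\sigma$ and induces the identity on $F/\langle\sigma\rangle$.

Let $T$ be a smooth curve of genus at least two, and $T^\circ$ the complement of a finite, possibly empty, set. Consider homomorphisms $\rho\colon\pi_1(T^\circ)\to\Aut(F)$ for which the nontrivial powers of the local monodromies have finitely many fixed points. Put $X(\rho)=(C\times F)/\Gamma$, where $\Gamma$ is the image of $\rho$ and $C\to T$ is the associated $\Gamma$-cover.

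\begin{lemma}\label{reglue}
Let $a,b$ be the last pair in a standard system of generators of $\pi_1(T^\circ)$. Suppose $\rho(a)=\sigma$ and $\rho(b)=1$, and let $\kappa$ be a part of $\sigma$. Define $\rho'$ by $\rho'(b)=\kappa$ and $\rho'=\rho$ on the other generators. Then $X(\rho)$ and $X(\rho')$ have the same stable limit when $T$ degenerates by pinching $a$.
\end{lemma}
\begin{proof}
By Lemma~\ref{bundle} the first limit is $(C_0\times F)/\Gamma$, where $C_0$ is the stable limit of $C$. Let $\tilde C_0$ be its normalization and put $\tilde X=(\tilde C_0\times F)/\Gamma$. This surface depends only on the restriction of $\rho$ to $T^\circ\setminus a$, which is also the restriction of $\rho'$.

The reduced fibres of $\tilde X$ over the two preimages of the node are copies of $F/\langle\sigma\rangle$. Since taking invariants is exact, the limit is obtained from $\tilde X$ by identifying these two curves through the map induced by $\rho(b)$. In the second limit the identification is induced by $\kappa$. Both maps are the identity of $F/\langle\sigma\rangle$.
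\end{proof}

\begin{corollary}\label{enlarge}
Let $\kappa$ be a part of $\sigma\in\Gamma$, and let $\ep\in H_2(\Gamma)$.
\begin{enumerate}
\item[(i)] If $\kappa\in\Gamma$, then $[F,\Gamma,\ep]=[F,\Gamma,\ep+\sigma\wedge\kappa]$.
\item[(ii)] In general $[F,\Gamma,\ep]=[F,\Gamma',\ep]$, where $\Gamma'=\langle\Gamma,\kappa\rangle$ and $\ep$ also denotes its image in $H_2(\Gamma')$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take a free $\Gamma$-curve of base genus $g-1$ and class $\ep$, and add a handle with monodromy $(\sigma,1)$. Lemma~\ref{reglue} replaces this by $(\sigma,\kappa)$, so $[F,\Gamma,\ep]=[F,\Gamma',\ep+\sigma\wedge\kappa]$. This gives (i), and then (i) for $\Gamma'$ gives (ii).
\end{proof}

The next result shows the effect in its simplest form. It is not needed later.

\begin{proposition}\label{many}
For every $k\geq1$ there is a Gorenstein stable surface $X$ with $\chi(\OO_X)=8^k(2k^2+2k-1)^2$ which has at least $2^{2k^3-8k^2}$ smoothings isogenous to a product with pairwise non-isomorphic fundamental groups.
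\end{proposition}
\begin{proof}
Let $A=\ZZ_2^k$ have basis $e_1,\dots,e_k$, and let $\bar G=\ZZ_2^r$, $r=2k$, have basis $\bar s_1,\dots,\bar s_r$. For a central extension $G$ of $\bar G$ by $A$, choose lifts $s_i\in G$. Let $F_G$ be the $G$-flower with petals $(e_1,\dots,e_k;s_i)$, attached at fixed points of the centre $\PP^1$. The surface $X_G=(F_G\times F_G)/G$ is Gorenstein by \cite[Cor. 2.11]{Liu12}. It smooths to a surface of type $(r+rk,r+rk)$ with group $G$. We claim that $X_G$ is independent of $G$.

Put $F=F_{A\times\bar G}$. After choosing a section of $G\to\bar G$, the curves $F_G$ and $F$ differ only by a translation in $A$ at the end of each of the $|\bar G|$ chains that make up a petal. A translation by $e_j$ is removed by applying $e_j$ to the portion of the chain beyond the middle nodes of its $j$-th link. So $F_G\cong F$, compatibly with the action of $A$ and with the action of $\bar G$ on $F/A$.

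Thus $s_i$ acts on $F$ as $m_i\bar s_i$, where $m_i$ commutes with $A$ and is trivial on $F/A$. On each component $m_i$ is an element of $A$, whose $j$-th coordinate can jump only at the middle nodes of $j$-th links. Hence $m_i=\prod_j m_{ij}$ with $m_{ij}$ a part of $e_j$. Now $X_G$ is the union of $\PP^1\times F$ and of $r$ chains of surfaces $(\Lambda_{e_j}\times F)/\langle e_j\rangle$, the end of the $i$-th chain being attached by means of $s_i$. Applying $m_{ij}$ beyond the middle of the $j$-th member of this chain replaces $s_i$ by $\bar s_i$. This proves the claim.

The fundamental group of a surface $(C\times D)/G$ of type $(g,h)$ determines $G$, because its elements with nonabelian centralizer generate $\pi_1(C)\times\pi_1(D)$. Finally we count groups as in \cite{Hig60}; compare \cite{LP14}. There are $2^{kr(r+1)/2}=2^{2k^3+k^2}$ classes in $H^2(\bar G,A)$. A given group of order $2^{3k}$ arises from at most $2^{9k^2}$ of them, since this bounds the number of pairs of homomorphisms $A\to G\to\bar G$.
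\end{proof}

\begin{example}
Take $r=k=1$ in this construction, and contract the centre, which is then unstable. We obtain a union of eight toric surfaces with $K^2=32$ and $\chi=4$. It is a limit both of \'etale $\ZZ_4$-covers and of \'etale $\ZZ_2^2$-covers of products of two curves of genus two.
\end{example}

\subsection{Deformations of toric components}

\begin{definition}
A square of index $p\geq1$ is a stable pair $(Y,B)$ of volume $2p$ whose boundary is a nodal curve $B=\partial\cup H\cup V$ of the following form.
\begin{enumerate}
\item[(i)] $\partial$ is a cycle of four smooth rational curves, the sides, labelled left, bottom, right and top.
\item[(ii)] $H$ and $V$ are stable $(p+2)$-pointed curves of genus $0$, joined to each other at $p$ marked points. The remaining marked points join $H$ to the left and right sides, and $V$ to the bottom and top sides.
\item[(iii)] The different on the normalization of $B$ is the sum of the preimages of the nodes.
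\end{enumerate}
\end{definition}

A stable limit of squares is a square, because the boundaries form a family of stable curves. Each side is a line with three distinguished points. Hence an identification of two sides is determined by the matching of these points, and it extends to any family. We use Lemma~\ref{glue} in this way without further comment. Two pairs with labelled boundaries are called \emph{equivalent} if they are joined by a chain of stable families over connected curves, respecting the labels.

Let $\hh,\vv\in\ZZ^2$ be primitive, with $\det(\hh,\vv)=p\geq1$. The \emph{toric square} $Y(\hh,\vv)$ is the toric surface with rays $-\hh,-\vv,\hh,\vv$. These rays give the left, bottom, right and top sides, and $H$ and $V$ are the closures of the one-parameter subgroups $\hh$ and $\vv$. Replacing $H$ and $V$ by translates gives an isomorphic pair.

For a toric square $Y$, blow up the point where $V$ meets the top side, and take the strict transform of the boundary. Then $K+B$ is linearly equivalent to $H+V$, with $H^2=0$, $HV=p$ and $V^2=-1$, so it is nef and big. Let $Y^-$ be the log canonical model. In $Y^-$ the top side is contracted, and so is $V$ if $p=1$. The other three sides keep their three distinguished points.

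Let $\Pi$ be the plane with four general lines. We regard three of them as sides and the fourth as a piece of $V$. Given toric squares $Y_1$ and $Y_2$, define $Y_1^-*Y_2$ by gluing the right side of $Y_1^-$ to the left side of $Y_2$, and the two bottom sides to two sides of $\Pi$. The gluing is done so that the three double curves meet at a corner, and so that the pieces of $H\cup V$ join up. The third side of $\Pi$ is the new bottom. Define $Y_1^-*Y_2^-$ in the same way.

\begin{lemma}\label{split}
Let $Y$ be a toric square of index $p\geq2$. There are toric squares $Y_1$ and $Y_2$, with indices adding up to $p$, such that $Y$ is equivalent to $Y_1^-*Y_2$ and $Y^-$ is equivalent to $Y_1^-*Y_2^-$.
\end{lemma}
\begin{proof}
Let $Y=Y(\hh,\vv)$. Complete $\vv$ to a basis $\vv,\vv_1$. After adding a multiple of $\vv$ to $\vv_1$, we have $0<\det(\hh,\vv_1)<p$. Put $\vv_2=\vv-\vv_1$, $p_i=\det(\hh,\vv_i)>0$ and $Y_i=Y(\hh,\vv_i)$. We number the two vectors so that $\vv_1$ lies between $\vv$ and $-\hh$.

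Let $Z$ be a smooth projective toric surface whose fan contains the cone spanned by $\vv_1,\vv_2$ and the rays $\pm\hh$, $-\vv$. In the coordinates $x_1,x_2$ of that cone, consider the closures of the curves
\[
H\colon x_1^{p_1}x_2^{p_2}=1,\qquad V_t\colon x_1+x_2=t.
\]
We move the centre of a blow-up into a corner, as is usual for anticanonical pairs (cf.\ \cite{GHK15}). Let $Z_t$ be the blow-up of $Z$ at $(0,t)$. Its boundary consists of the pullback of the toric boundary minus the exceptional curve, together with the strict transforms of $H$ and $V_t$. We omit the finitely many $t\ne0$ for which $H$ and $V_t$ are tangent. The remaining pairs have simple normal crossings, and $K+B$ is linearly equivalent to $H+V_t$, where $H^2=V_t^2=0$ and $HV_t=p$. Lemma~\ref{model} gives a family of squares. For $t=0$ we have made the toric blow-up along the ray $\vv$, and $V_0$ is a translate of the subgroup $\vv$. So the fibre over $0$ is $Y$.

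Now let $t\to\infty$, and at first do not blow up. The limit of the toric pairs defined by $(x_1^{p_1}x_2^{p_2}-1)(x_1+x_2-t)$ is given by the subdivision of the Newton polygon induced by the orders of the coefficients \cite{GKZ94,Ale02}. With $m=(p_1,p_2)$, $f_1=(1,0)$ and $f_2=(0,1)$, the cells have vertices
\[
\{0,f_2,m,m+f_2\},\qquad \{0,f_1,m,m+f_1\},\qquad \{m,m+f_1,m+f_2\}.
\]
The corresponding components are $Y_1$, $Y_2$ and $\Pi$. The section $(0,t)$ specializes to the point where $V$ meets the top side of $Y_1$, and the family is smooth there. Blow up this section and apply Lemma~\ref{model}. The limit is $Y_1^-*Y_2$.

For $Y^-$, blow up in addition the closure of the section $(t,0)$. It specializes to the point where $V$ meets the top side of $Y$ at $t=0$, and to the corresponding point of $Y_2$ at $t=\infty$.
\end{proof}

\begin{proposition}\label{squares}
All toric squares of the same index $p$ are equivalent.
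\end{proposition}
\begin{proof}
There is only one toric square $I$ of index $1$. By Lemma~\ref{split} and induction, a toric square of index $p\geq 2$ is equivalent to a square built as follows. Take a row of $p-1$ copies of $I^-$ followed by one copy of $I$. Take copies of $\Pi$ glued in the pattern of a triangulation of a $(p+1)$-gon by diagonals. Then glue the $p$ bottom sides of the row to $p$ consecutive sides of the polygon.

It remains to change the triangulation. Consider $\PP^1\times\PP^1$ with its toric boundary and the curve $1+x+y+sxy=0$, for $s\neq0,1,\infty$. Its limits at $s=0$ and $s=\infty$ are unions of two copies of $\Pi$, and they correspond to the two triangulations of a quadrilateral. So flipping a diagonal gives an equivalent square. Any two triangulations are related by flips.
\end{proof}

Let $p$ be prime and $a\in\ZZ_p^*$. Let $Y(a)$ be the quotient of $\PP^1\times\PP^1$ by the automorphism $(\zeta_p,\zeta_p^a)$. It is a toric square of index $p$, in which $H$ and $V$ are the images of $\PP^1\times1$ and $1\times\PP^1$. The left, right, bottom and top sides are the images of $0\times\PP^1$, $\infty\times\PP^1$, $\PP^1\times0$ and $\PP^1\times\infty$.

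The curve $H$ varies along the equivalences of Prop.~\ref{squares}, so a component attached along $H$ must be able to follow it. Let $\mathcal S$ be the coarse moduli space of squares of index $p$ with a numbering of $H\cap V$. It is projective, and the pointed curve $H$ defines a morphism $\mathcal S\to\overline M_{0,p+2}$.

\begin{lemma}\label{follow}
There is a closed subvariety $\mathcal P\subset\mathcal S$ which maps birationally onto $\overline M_{0,p+2}$ and contains $Y(1)$ with every numbering.
\end{lemma}
\begin{proof}
Let $Z$ be a smooth projective toric surface which contains $\CC^2$, with coordinates $u,w$, and has $(-1,0)$ and $(-1,-p)$ among its rays. For $c\in\CC^{p-1}$ put
\[
f(u)=u\prod_{i=1}^{p-1}(u-c_i),\qquad H\colon w=f(u),\qquad V\colon w=1.
\]
Blow up successively the points $u=c_1,\dots,c_{p-1},0$ on the strict transforms of $H$. At each step replace the anticanonical boundary by its pullback minus the exceptional curve.

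For general $c$, and for $c=0$, this boundary has simple normal crossings with $H+V$. It meets each of $H$ and $V$ twice, in alternating order, and $H^2=V^2=0$, $HV=p$. The log canonical models are therefore squares. For $c=0$ all the blow-ups are toric, and we get the toric square with rays $\pm(1,p)$ and $\pm(1,0)$. With a suitable labelling of the sides this is $Y(1)$. By Lemma~\ref{model} it is a limit of the general members.

The marked points of $H$ are $0$, $\infty$ and the roots of $f-1$. After rescaling $u$, a general configuration arises from exactly one $f$, up to the substitution $u\mapsto\zeta_pu$, which does not change the square. So we have a rational section of $\mathcal S\to\overline M_{0,p+2}$, compatible with renumbering. Let $\mathcal P$ be the closure of its image.
\end{proof}

\begin{corollary}\label{double}
The pairs $Y(1)\cup_HY(a)$, glued by means of the first coordinate, are all equivalent through unions $Y\cup_HY'$ of two squares along their pointed curves $H$.
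\end{corollary}
\begin{proof}
By Prop.~\ref{squares}, some connected component $\mathcal K$ of $\mathcal S$ contains both $Y(a)$ and $Y(1)$, with suitable numberings. Since $\overline M_{0,p+2}$ is smooth, Zariski's connectedness theorem shows that $\mathcal P\to\overline M_{0,p+2}$ has nonempty connected fibres. Hence $\mathcal P\times_{\overline M_{0,p+2}}\mathcal K$ is connected. It contains points representing $Y(1)\cup_HY(a)$ and $Y(1)\cup_HY(1)$. Join them by a chain of curves, and pass to finite covers which carry families.
\end{proof}

\subsection{Changing the fibre}
Let $\tau$ have prime order $p$. A \emph{banana of exponent $a$} is a union $L\cup L'$ of two copies of $\PP^1$, where $\zeta_p^j\in L$ is identified with $\zeta_p^{aj}\in L'$ for all $j$. The element $\tau$ acts on $L$ by $\zeta_p$ and on $L'$ by $\zeta_p^a$. The four points $0,\infty$ on the two lines are its \emph{ends}.

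\begin{proposition}\label{banana}
Let $\Gamma$ act faithfully on stable curves $F$ and $F'$, and let $\tau\in\Gamma$ be central of order $p$. Suppose that both curves are obtained from the same curve $F_0$ with $\Gamma$-action by attaching disjoint bananas along their ends. Suppose that the bananas of $F$ and $F'$ correspond bijectively, with corresponding ends attached to the same points of $F_0$; their exponents may differ. Then $[F,\Gamma,0]=[F',\Gamma,0]$.
\end{proposition}
\begin{proof}
Let $s_1,\dots,s_n$ generate $\Gamma$, with $n\geq2$. Let $C_0$ be a $\Gamma$-flower with petals $(\tau;s_i)$ and centre $\Sigma$ of genus $g-2n$. By Lemmas~\ref{flower} and~\ref{bundle}, the surface $X=(C_0\times F)/\Gamma$ lies in $[F,\Gamma,0]$, and $X'=(C_0\times F')/\Gamma$ lies in $[F',\Gamma,0]$.

Invert the coordinate on $\Lambda^+$, so that $\tau$ acts by $\zeta_p$ on both halves of each link. Since $\tau$ is central, $X$ is then the union of $\Sigma\times F$ and of $2n$ copies of $(\PP^1\times F)/\langle\tau\rangle$. Each copy is attached to a fibre of $\Sigma\times F$ along $1\times F$, by the identity. The copies are glued in pairs along their curves $F/\langle\tau\rangle$ over $0$ and $\infty$, by the maps induced by the $s_i$.

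A banana of exponent $a$ contributes $Y(1)\cup_HY(a)$ to each copy, and the curve $V\cup V'$ in this pair is the banana itself. So the part of $X$ belonging to this banana is
\begin{equation}\label{block}
\bigl(\Sigma\times(V\cup V')\bigr)\ \cup\ \bigl(2n\text{ copies of }Y\cup_HY'\bigr),
\end{equation}
with $Y=Y(1)$ and $Y'=Y(a)$. The boundary of \eqref{block} consists of four copies of $\Sigma$, each with its $2n$ marked points, and of the sides of the squares. These pointed curves stay constant when $Y\cup_HY'$ moves as in Cor.~\ref{double}. By Lemma~\ref{glue}, we can therefore change $a$ to any other exponent through closed stable surfaces, keeping the rest of $X$ and all the identifications fixed.

Do this for each banana in turn. The identifications among the sides are determined by the action of $\Gamma$ on the ends of the bananas, which is the same for $F$ and $F'$. Hence we arrive at $X'$.
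\end{proof}

\section{Connected components of the moduli space}

\subsection{Removing toral classes}

\begin{proposition}\label{toral}
The component $[G;\ep,\ep']$ does not change when toral classes are added to $\ep$ and $\ep'$.
\end{proposition}
\begin{proof}
By symmetry it suffices to change $\ep'$. The toral classes are generated by those $x\wedge y$ for which $J=\langle x,y\rangle$ is the direct product of $\langle x\rangle$ and $\langle y\rangle$, and the orders $n=|x|$ and $m=|y|$ are nontrivial powers of the same prime. Fix such a pair.

\textbf{Step 1: two degenerate $G$-curves.} Let $K$ be a $\ZZ_n$-cover of $\PP^1$ which is totally ramified at four points $P,P^*,Q,Q^*$ and unramified elsewhere. We take the generator to act by $\zeta_n$ at $P,P^*$ and by $\zeta_n^{-1}$ at $Q,Q^*$. Form a cycle $E$ of copies $K_j$, $j\in\ZZ_m$, by gluing $P_j^*$ to $Q^*_{j+1}$. Let $x$ act by the generator on every copy, and let $y$ shift the copies. Let $\delta$ act by the generator on $K_0$ and trivially on the others. Then $z=y\delta$ has order $nm$, and $z^m=x$. The actions of $J$ and of $\langle z\rangle$ on $E$ are both balanced.

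Let $D_0$ be a $G$-curve of base genus $h-2$ with exactly two non-free orbits, through points $P'$ and $Q'$ with stabilizer $\langle x\rangle$, at which $x$ acts by $\zeta_n^{-1}$ and $\zeta_n$. For $t=0,1$ put
\[
F_t=D_0\cup(G\times_JE),
\]
where $P'$ is glued to $P_0$ and $Q'$ to $Q_t$, equivariantly. Both curves smooth to free $G$-curves of base genus $h$. The two covers differ by regluing with $y$ along a loop with monodromy $x^{\pm1}$, so their classes differ by $\pm x\wedge y$. The first class can be prescribed arbitrarily, by taking for $D_0$ a suitable connected sum with a free $G$-curve. It therefore suffices to prove $[F_0,G,\ep]=[F_1,G,\ep]$.

\textbf{Step 2: a path for another group.} Extend $\delta$ by the identity to $F_t$. Then
\[
\Gamma=\langle G,\delta\rangle=M\rtimes G,\qquad M=\ZZ_n[G/\langle x\rangle],
\]
independently of $t$. Identify the connected components of $G\times_JE$ with $E$ by means of coset representatives $\gamma_i$. Let $\Gamma_1\subset\Gamma$ consist of the elements which map each of these copies of $E$ to its image by a power of $z$. It surjects onto $G$, and the kernel is generated by the elements acting as $x$ on a single copy of $E$.

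Let $E'$ be any curve with an action of $\langle z\rangle$ and two marked orbits, through smooth points $P$ and $Q$ with stabilizer $\langle x\rangle$. Attach copies of $E'$ to $D_0$ by gluing $z^jP$ and $z^jQ$ on the $i$-th copy to $\gamma_iy^jP'$ and $\gamma_iy^jQ'$. The group $\Gamma_1$ acts on the result, and the triple $(E,P_0,Q_t)$ gives $F_t$.

An equivariant smoothing $(E',P,Q)$ of either triple is a $\langle z\rangle$-cover of a torus, branched at two points with local monodromies $x$ and $x^{-1}$. All such triples are topologically equivalent. Indeed, the complement of an embedded arc joining the branch points is a one-holed torus. Its monodromy is onto $\langle z\rangle$, since $x$ lies in the unique maximal subgroup. As $SL_2(\ZZ)$ is transitive on the surjections $\ZZ^2\to\langle z\rangle$, this monodromy is $(z,1)$ in a suitable basis. By first winding the arc around the curve with monodromy $z$, we can also arrange that it lifts to an arc from $P$ to $Q$. These data determine the topological type.

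Thus $F_0$ and $F_1$ are joined by $\Gamma_1$-equivariant deformations, and
\begin{equation}\label{path}
[F_0,\Gamma_1,\ep_1]=[F_1,\Gamma_1,\ep_1]\qquad\text{for all }\ep_1\in H_2(\Gamma_1).
\end{equation}

\textbf{Step 3: comparing the groups.} We first lift $\ep$ to $H_2(\Gamma_1)$. An element of $\Gamma_1$ is a pair consisting of $\gamma\in G$ and a $\ZZ_{nm}$-equivariant permutation of $G/J\times\ZZ_{nm}$ which covers the action of $\gamma$ on $G/\langle x\rangle=G/J\times\ZZ_m$. Replacing $\ZZ_{nm}$ by $\ZZ$ gives an extension $\tilde\Gamma$ of $G$ by $\ZZ[G/J]$ which maps onto $\Gamma_1$. In the exact sequence
\[
H_2(\tilde\Gamma)\to H_2(G)\to\ZZ[G/J]_G=\ZZ
\]
the second map vanishes, because $H_2(G)$ is finite. So $\ep$ has a lift $\ep_1\in H_2(\Gamma_1)$.

The images of $\ep$ and $\ep_1$ in $H_2(\Gamma)$ differ by an element of the kernel of $H_2(\Gamma)\to H_2(G)$. By the Lyndon--Hochschild--Serre spectral sequence, this kernel modulo the image of $H_2(M)$ is a quotient of $H_1(G,M)$. By Shapiro's lemma $H_1(G,M)=H_1(\langle x\rangle,\langle\delta\rangle)$, and its generator is represented by $x\wedge\delta$. The group $H_2(M)$ is generated by the classes $(\delta'\delta'')\wedge\delta''$, where $\delta'$ and $\delta''$ are distinct conjugates of $\delta$. Since $\delta$ is a part of $x$ and $\delta''$ is a part of $\delta'\delta''$, Cor.~\ref{enlarge}(i) gives $[F_t,\Gamma,\ep]=[F_t,\Gamma,\ep_1]$.

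Finally, $\delta$ is a part both of an element of $G$ and of an element of $\Gamma_1$, and $\Gamma=\langle G,\delta\rangle=\langle\Gamma_1,\delta\rangle$. By Cor.~\ref{enlarge}(ii),
\[
[F_t,G,\ep]=[F_t,\Gamma,\ep]=[F_t,\Gamma,\ep_1]=[F_t,\Gamma_1,\ep_1].
\]
Together with \eqref{path} this finishes the proof.
\end{proof}

\subsection{Splitting off an abelian normal subgroup}
The next proof realizes on a stable curve the idea behind the Kaloujnine--Krasner embedding: a group extension splits once its kernel is enlarged to a free module.

\begin{proposition}\label{abelian}
Let $A\cong\ZZ_p^k$ be a normal subgroup of $G$, with $p$ prime, and let $\bar G=G/A$. Then $[G;0,0]=[A\times\bar G;0,0]$.
\end{proposition}
\begin{proof}
\textbf{Step 1: a flower.} Fix a basis $e_1,\dots,e_k$ of $A$. A \emph{move of colour $i$} is a pair $(i,u)$ with $u\in GL(A)$ and $(u-1)A\subset\langle e_i\rangle$. It is \emph{special} if $u\ne1$. The matrices $u$ of moves generate $GL(A)$, since they include the elementary matrices and the rescalings of one coordinate. A \emph{buffer} is the sequence $(1,1),\dots,(k,1)$ taken twice.

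Choose a set of at least two generators $s$ of $G$. For each $s$, write the automorphism $a\mapsto sas^{-1}$ as a product of special moves. Insert $(i,1)$ immediately before each special move $(i,u)$. Then put buffers between these pairs and at both ends. Let $(i_1,u_1),\dots,(i_r,u_r)$ be the resulting sequence, and set
\[
\psi_0=1,\qquad \psi_j=u_1\cdots u_j,\qquad x_j=\psi_j(e_{i_j}).
\]
Then $\psi_r(a)=sas^{-1}$. Moreover $\psi_{j-1}(e_{i_j})$ generates $\langle x_j\rangle$, and $\psi_j\equiv\psi_{j-1}$ modulo $\langle x_j\rangle$. Let $F$ be the $G$-flower with the petals $(x_1,\dots,x_r;s)$. We choose the genus of the centre so that the base genus is $h$. By Lemma~\ref{flower}, $[G;0,0]=[F,G,0]$.

\textbf{Step 2: a larger group.} Define a second action $\star$ of $A$ on $F$. On $G\times\Sigma$ it is right multiplication. On the $j$-th link of a petal it is
\[
[\gamma,\lambda]\star a=
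\begin{cases}
[\gamma\psi_{j-1}(a),\lambda]&\text{if }\lambda\in\Lambda^-,\\
[\gamma\psi_j(a),\lambda]&\text{if }\lambda\in\Lambda^+.
\end{cases}
\]
The formulas agree at the middle nodes by the congruence above. They agree at the end of the petal because $\gamma\psi_r(a)s=\gamma sa$. This action commutes with $G$ and has the same orbits as $A\subset G$.

Cut $F$ at its middle nodes, and call the $A$-orbits of the connected components \emph{cells}. The cells are the vertices of a graph whose edges are the $A$-orbits of the connected components of the links. Each edge inherits a move. The graph consists of $|\bar G|$ central vertices joined by paths, and $\bar G$ acts freely on it. A \emph{region of colour $i$} is a connected component of the graph after the edges of colour $i$ have been deleted.

The middle nodes on an edge of colour $i$ are fixed by $\star e_i$. So for each region $R$ of colour $i$ there is an automorphism $\delta_R$ of $F$ which is $\star e_i$ on the cells of $R$ and the identity elsewhere. The $\delta_R$, for all colours, form a basis of the group
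\[
M=\{(a_v)\in A^{\text{cells}}\mid a_v-a_w\in\langle e_i\rangle\text{ for each edge }vw\text{ of colour }i\},
\]
which acts on the cell $v$ by $\star a_v$.

The group $G$ normalizes $M$ and acts on it by permuting the regions. Every petal contains all colours, so a region is an interval in a path or a star around one central vertex. Hence $\bar G$ permutes the regions of each colour freely, and $M$ is a free $\ZZ_p[\bar G]$-module.

An element $a\in A\subset G$ belongs to $M$. Its value on the cell containing the exit point $\gamma$ of the $j$-th link is
\begin{equation}\label{value}
a_v=\psi_j^{-1}(\gamma^{-1}a\gamma).
\end{equation}
So $G\cap M=A$, and $\Gamma=MG$ is an extension of $\bar G$ by $M$. It splits, since $H^2(\bar G,M)=0$. The constant families form a central subgroup $A^\star\cong A$ of $\Gamma$. A splitting therefore gives a subgroup
\[
G'=A^\star\times\bar G\subset\Gamma,\qquad \Gamma=MG'.
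\]

\textbf{Step 3: $[F,G,0]=[F,\Gamma,0]$.} By Cor.~\ref{enlarge}(ii), it suffices to obtain all the $\delta_R$ from $G$ by repeatedly adjoining parts. By \eqref{value}, the map $a\mapsto a_v$ is an automorphism of $A$ for each cell $v$, and it changes only across special edges.

Let $R$ have colour $i$. If $R$ contains no special edge, some $a\in A$ equals $e_i$ on all of $R$. Then $\delta_R$ is a part of $a$.

Otherwise, because of the buffers, $R$ is an interval containing exactly one special edge, of some colour $l\ne i$. Let $R_-$ and $R_+$ be the portions of $R$ before and after this edge. Choose $a\in A$ equal to $e_i$ on $R_-$. On $R_+$ it equals $e_i+ce_l$ for some $c$. The edges of $R_+$ lie in the first half of the following buffer. So the regions $R'$ of colour $l$ which meet $R_+$ lie inside that buffer: they contain no special edge and are disjoint from $R_-$. Their elements $\delta_{R'}$ have already been adjoined. The product $a\prod_{R'}\delta_{R'}^{-c}$ equals $e_i$ on all of $R$, and $\delta_R$ is a part of it.

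\textbf{Step 4: balancing the action of $G'$.} The action of $G'$ on $F$ is free away from the middle nodes. On the $j$-th link, of colour $i$, the element $\star e_i$ acts on $\Lambda^+$ by $\zeta_p^{-1}$. It acts on $\Lambda^-$ by $\zeta_p^c$, where $\psi_{j-1}(e_i)=x_j^c$. We have $c=1$ unless the move is special.

Define $F'$ like $F$, except that in each special link we let $\psi_{j-1}(e_i)$, instead of $x_j$, act on $\Lambda^-$ by $\zeta_p$. The formulas of Step~2 define a faithful action of the same group $\Gamma$ on $F'$. The same holds if only the special links of some of the colours are modified.

A special move of colour $i$ is preceded by $(i,1)$. The cells between these two links are therefore disjoint unions of bananas for the central element $\tau=\star e_i$, once we invert the coordinate on $\Lambda^+$. These bananas have exponent $c$ in $F$ and exponent $1$ in $F'$. Applying Prop.~\ref{banana} for one colour at a time, we get $[F,\Gamma,0]=[F',\Gamma,0]$.

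Each $\delta_R$ is a part of an element $\star e_i$ of $G'$. Hence $[F',\Gamma,0]=[F',G',0]$ by Cor.~\ref{enlarge}(ii). Finally, $F'$ is a $G'$-flower, with the same centre and with the links of the elements $e_{i_j}$. By Lemma~\ref{flower}, $[F',G',0]=[G';0,0]$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{main}
For every $d$ there is a number $N(d)$ with the following property. Let $S=(C\times D)/G$ and $S'=(C'\times D')/G'$ be toral of the same type $(g,h)$, with $|G|=|G'|=d$ and $g,h\geq N(d)$. If $G/\Rad(G)\cong G'/\Rad(G')$, then $S\sim S'$.
\end{theorem}
\begin{proof}
There are finitely many groups of order $d$. Choose $N(d)$ so that Props.~\ref{toral} and~\ref{abelian} hold for all of them. By Prop.~\ref{toral}, $S$ lies in $[G;0,0]$.

Choose normal subgroups $1=R_0\subset\dots\subset R_l=\Rad(G)$ of $G$ with elementary abelian quotients $A_t=R_t/R_{t-1}$, and put
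\[
G_t=A_1\times\dots\times A_t\times G/R_t.
\]
Prop.~\ref{abelian}, applied to $A_{t+1}\subset G_t$, gives $[G_t;0,0]=[G_{t+1};0,0]$. So $S$ lies in $[G_l;0,0]$. The group $G_l$ is the product of $G/\Rad(G)$ with cyclic groups of prime order. It is therefore determined by $G/\Rad(G)$ and $d$.
\end{proof}

For the converse we need an invariant of connected components of $M^{st}$. The following consequence of the Du Bois property may be known to experts.

\begin{lemma}\label{algebra}
If $X\sim X'$, then $H^*(X,\OO_X)\cong H^*(X',\OO_{X'})$ as graded algebras.
\end{lemma}
\begin{proof}
It suffices to show that the algebra is locally constant in a stable family $f\colon\mathcal X\to\Delta$ over a disc. The fibres are Du Bois (\cite{KK10}, \cite[Section 6.2]{Kol13}). So the sheaves $R^if_*\OO_{\mathcal X}$ are locally free and commute with base change \cite{DJ74}. Also, the map $H^*(\mathcal X_0,\CC)\to H^*(\mathcal X_0,\OO)$ is onto, and its kernel is the first step $F^1$ of the Hodge filtration.

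Deligne's bigrading $I^{p,q}$ of a mixed Hodge structure is compatible with morphisms and tensor products \cite{PS08}, hence with the cup product. Thus $I=\bigoplus_qI^{0,q}$ is a graded subalgebra of $H^*(\mathcal X_0,\CC)$ complementary to $F^1$. After shrinking $\Delta$ we have $H^*(\mathcal X,\CC)=H^*(\mathcal X_0,\CC)$, and we obtain a homomorphism of algebras $I\otimes\OO_\Delta\to R^*f_*\OO_{\mathcal X}$. It is an isomorphism at $0$, and therefore near $0$.
\end{proof}

\begin{corollary}\label{classification}
Let $S$ and $S'$ be toral, of types $(g,h)$ and $(g',h')$, with solvable groups $G$ and $G'$. Assume $g,h\geq N(|G|)$. Then
\[
S\sim S'\iff \{g,h\}=\{g',h'\}\ \text{ and }\ |G|=|G'|.
\]
A surface of type $(g,h)$ is automatically toral with solvable group if $|G|$ is divisible neither by $4$ nor by the fifth power of a prime.
\end{corollary}
\begin{proof}
The conditions are sufficient by Theorem~\ref{main}. Conversely, the K\"unneth formula gives $H^1(\OO_S)=H^1(\OO_{C/G})\oplus H^1(\OO_{D/G})$. This space has dimension $g+h$, and the products of its elements span a subspace of $H^2(\OO_S)$ of dimension $gh$. By Lemma~\ref{algebra}, the component of $S$ determines $\{g,h\}$. It then determines $|G|$, since $\chi(\OO_S)=|G|(g-1)(h-1)$.

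A group whose order is not divisible by $4$ has a subgroup of odd order and index at most two, so it is solvable by the Feit--Thompson theorem. The statement about toral classes was recalled in Section~1.1.
\end{proof}

\subsection{Ramified actions}

\begin{theorem}\label{ramified}
Let $S=(C\times D)/G$ be isogenous to a product, of unmixed type, with $G\neq 1$ acting faithfully on both factors. If $C/G$ and $D/G$ have genus at least $|G|+3$, then $\overline{M_S^{top}}$ contains a limit of non-smoothable stable surfaces. In particular it is not a union of connected components of $M^{st}$.
\end{theorem}
\begin{proof}
Choose $1\neq x\in G$. A handle with trivial monodromy can be given monodromy $(x,1)$ by sliding one of its feet along a suitable loop. By $(*)$, we may thus assume that the monodromy $\rho$ of $C\to C/G$ has last handle $(x,1)$. In the same way, $D$ is obtained topologically from a $G$-curve $D_0$ by adding three handles with monodromy $(x,1)$, $(1,1)$, $(1,1)$.

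Let $F$ be obtained by attaching the petal $(x,x;1)$ to $D_0$, over a small disc in $D_0/G$ without branch points. Smoothing $F$ adds a surface of genus three with monodromy group $\langle x\rangle$. This gives the topological type of $D$, because $Sp_6(\ZZ)$ is transitive on the surjections $\ZZ^6\to\langle x\rangle$. Hence the surfaces $X(\rho)=(C\times F)/G$ lie in $\overline{M_S^{top}}$, for all complex structures on $C/G$.

The line $\Lambda^+$ of the first link and the line $\Lambda^-$ of the second form a subcurve which meets the rest of $F$ in four nodes fixed by $x$. Let $\kappa$ be the part of $x$ supported on this subcurve, and define $\rho'$ as in Lemma~\ref{reglue}. The surfaces $X(\rho')$ then have a limit in $\overline{M_S^{top}}$.

It remains to see that $X(\rho')=(C'\times F)/\Gamma$ is not smoothable, where $\Gamma=\langle G,\kappa\rangle$. The stabilizers of points of $C'$ are conjugate in $\Gamma$ to those of points of $C$. So $\Gamma$ has finitely many fixed points on $C'\times F$, and $X(\rho')$, like $X(\rho)$, has only singularities of Liu's types $(U_{1a})$ and $(U_{1b})$. By the proof of \cite[Theorem 3.3]{Liu12}, every $\mathbb Q$-Gorenstein deformation of $X(\rho')$ comes from $\Gamma$-equivariant deformations of $C'$ and $F$. At each of the four nodes above, $\kappa$ rotates one branch and fixes the other, so it acts nontrivially on the smoothing parameter. These nodes therefore persist in every equivariant deformation of $F$.
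\end{proof}

\end{document}
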